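\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\into}{\hookrightarrow}
\DeclareMathOperator{\gr}{gr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomology of abelian arrangements via a broken circuit resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bibby's presentation of a differential graded algebra that computes the rational cohomology ring, and the weight filtration, of the complement of a unimodular abelian arrangement. The intersections indexed by sets without broken circuits resolve the arrangement just as if it had normal crossings, because at each point these sets form a cone. The dual of this resolution gives both the second page of the Leray spectral sequence and its degeneration. No theorem about hyperplane arrangements is assumed.
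\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{bibby}. Let $\cA$ be a finite set of translates of codimension-one abelian subvarieties of a complex abelian variety $X$, and let $f:M(\cA)\into X$ be the inclusion of the complement of their union. The diagonals in a power of an elliptic curve are the basic example. When all intersections are connected, Bibby presents the $E_2$ page of the Leray spectral sequence of $f$ by generators and relations. She shows that the cohomology of this page is the weight-graded algebra of $H^*(M(\cA);\Q)$, and is also isomorphic to the algebra $H^*(M(\cA);\Q)$ itself. This is Theorem \ref{DGA} below. The part of her result that holds in any smooth projective variety is Theorem \ref{cohomologythm}.

Bibby follows Totaro's method for configuration spaces \cite{totaro}. Her proof takes four theorems on hyperplane arrangements as input: Brieskorn's lemma, the Orlik--Solomon presentation, the no-broken-circuit basis, and purity. It also uses weights on the Leray spectral sequence, which are usually obtained from mixed Hodge modules or $\ell$-adic sheaves (see \cite{weber}). Dupont \cite{dupont} avoids these two theories by developing a logarithmic complex for arrangements, again on the basis of the Brieskorn--Orlik--Solomon theorem.

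We replace these inputs by one observation, Lemma \ref{resolution}, whose proof takes a few lines: the Mayer--Vietoris resolution of $f_!\Q$ stays exact when the terms containing a broken circuit are deleted. What remains in degree $q$ is supported in codimension exactly $q$. The dual complex therefore displays the sheaves $R^qf_*\Q$, each with a basis of monomials, and it shows that the Leray spectral sequence is dual to the one that defines the weights on $H^*_c(M(\cA);\Q)$. To prove the presentation, we then only need to check that the relations hold and that these monomials span.

\begin{rmk}
The closest earlier constructions are Looijenga's complex \cite{looijenga} and its Verdier dual, a resolution of $f_!\Q$ which Petersen \cite{petersen} derives from the Cohen--Macaulay property of geometric lattices. Petersen also deduces degeneration for compactly supported cohomology. Our resolution is a counterpart of theirs that depends on an ordering of $\cA$. In exchange, its exactness is immediate and its summands correspond directly to cup products.
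\end{rmk}

Broken circuits go back to Whitney, and it is classical that the broken circuit complex is a cone \cite{bjorner}. Pruning inclusion--exclusion by a complex that is contractible at each point is the idea of an abstract tube \cite{naimanwynn}. Bj\"orner and Ziegler \cite{bjornerziegler} and Jewell and Orlik \cite{jewellorlik} obtained broken circuit bases for hyperplane complements by topological means, and Chandler and Sazdanovi\'c \cite{chandlersazdanovic} cancelled broken circuits on the first page of a spectral sequence for graph configuration spaces.

Some later work goes beyond the theorem treated here. Zakharov \cite{zakharov} finds rational homotopy models for general smooth arrangements, using mixed Hodge diagrams built on Mayer--Vietoris complexes. Bibby and Ramsey \cite{bibbyramsey} extend the presentation to disconnected intersections, using Gr\"obner bases and the mixed Hodge structure on the Leray spectral sequence. We do not reprove these extensions.

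\section{Preliminaries}\label{preliminaries}

Coefficients are rational unless indicated otherwise. Let $\cA=\{Y_1,\dots,Y_\ell\}$ be a set of smooth connected divisors in a smooth connected complex variety $X$ of dimension $n$, and let $f:M=M(\cA)\into X$ be the inclusion of the complement of their union. For $S\subseteq\{1,\dots,\ell\}$ put $Y_S=\bigcap_{i\in S}Y_i$, with $Y_\emptyset=X$.

We call $\cA$ an \textbf{arrangement} if every $Y_S$ is smooth as a scheme. This includes divisors that intersect like hyperplanes in the sense of \cite{bibby}, that is, which are locally homeomorphic to their tangent arrangement: in that case $\dim_xY_S$ equals the dimension of the Zariski tangent space $\bigcap_{i\in S}T_xY_i$. In particular, it includes \textbf{abelian arrangements}, where $X$ is an abelian variety and each $Y_i$ is a translate of an abelian subvariety. An arrangement is \textbf{unimodular} if every nonempty $Y_S$ is connected. For a unimodular arrangement, $S$ is \textbf{dependent} if $Y_S$ is nonempty of codimension less than $|S|$.

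Write $Y_S(x)$ for the connected component of $Y_S$ through $x$, and write $S_{>j}=\{i\in S\mid i>j\}$. The \textbf{no-broken-circuit part} of $Y_S$ is
\begin{equation}\label{nbc}
Z_S=\{x\in Y_S\mid Y_{S_{>j}}(x)\not\subseteq Y_j\text{ for all }j=1,\dots,\ell\}.
\end{equation}
By definition, $Z_S$ is a union of components of $Y_S$, we have $Z_\emptyset=X$, and $Z_S\subseteq Z_T$ whenever $T\subseteq S$. The conditions with $j\in S$ say that the dimension at $x$ drops at each step when the divisors indexed by $S$ are intersected in decreasing order. Thus $Z_S$ is empty or smooth of pure codimension $|S|$, and near a point of $Z_S$ these divisors are coordinate hyperplanes in a suitable chart.

\begin{ex}\label{threecurves}
Let $E$ be an elliptic curve, and let $Y_1,Y_2,Y_3$ be the two axes and the diagonal in $E\times E$. Any two of them meet only at the origin. The condition with $j=1$ makes $Z_{\{2,3\}}$ and $Z_{\{1,2,3\}}$ empty, and $Z_S=Y_S$ for the other six subsets.
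\end{ex}

We use duality on a manifold in the following form \cite[Chapter~III]{kashiwaraschapira}. Fix an injective resolution $\Q_X\to J^\bullet$, and put $\D G=\mathcal{H}om^\bullet(G,J^\bullet)$ for a bounded complex of sheaves $G$. The functor $\D$ is exact, and $\D(f_!\Q)=Rf_*\Q$. For closed $Z\subseteq X$, we regard $\Q_Z$ as a sheaf on $X$.
\begin{enumerate}
\item[(D1)] (Thom isomorphism.) If $Z$ is a closed complex submanifold of pure codimension $q$, the only cohomology sheaf of $\D\Q_Z$ is $\Q_Z$, in degree $2q$.
\item[(D2)] (Poincar\'e duality.) If $X$ is compact, then $H^k(X;\D G)\cong H^{2n-k}(X;G)^\vee$, naturally in $G$ and compatibly with long exact sequences.
\end{enumerate}

We also need the construction of Deligne's weight filtration $W$ and two of its formal properties.
\begin{enumerate}
\item[(W1)] Suppose that $X$ is projective. Let $V_\bullet\to V_{-1}=X$ be an augmented semi-simplicial variety whose terms are finite disjoint unions of smooth closed subvarieties of $X$. If the resulting complex $\Q_X\to\Q_{V_0}\to\Q_{V_1}\to\cdots$ on $X$ resolves $f_!\Q$, then its spectral sequence $H^s(V_{q-1})\Rightarrow H_c^{q+s}(M)$ is one of mixed Hodge structures \cite[\S\S8.1,~8.3]{hodge3}, \cite[Chapter~5]{peterssteenbrink}.
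\item[(W2)] The cup product on $H^*(M)$ and the isomorphism $H^k(M)\cong H_c^{2n-k}(M)^\vee(-n)$ are morphisms of mixed Hodge structures \cite[Chapters~5,~6]{peterssteenbrink}.
\item[(W3)] Over $\C$, the weight filtration of a mixed Hodge structure has a splitting that is functorial and compatible with tensor products \cite[1.2.11]{hodge2}, \cite[\S3.1]{peterssteenbrink}.
\end{enumerate}

\section{Rational Cohomology}\label{cohomology}

Let $\cA$ be any arrangement. We will compute the multiplicative spectral sequence
$$E_2^{p,q}(\cA)=H^p(X;R^qf_*\Q)\implies H^{p+q}(M)$$
from the complex of sheaves
$$C^q=\bigoplus_{|S|=q}\Q_{Z_S},$$
whose differential is the usual alternating sum of the restrictions $\Q_{Z_{S\setminus\{i\}}}\to\Q_{Z_S}$.

\begin{lem}\label{resolution}
The sequence $0\to f_!\Q\to C^0\to C^1\to\cdots$ is exact.
\end{lem}
\begin{proof}
The stalk of $C$ at $x$ is the augmented cochain complex of the simplicial complex $\Delta_x=\{S\mid x\in Z_S\}$. If $x\in M$, then $\Delta_x=\{\emptyset\}$ and the claim is clear. Otherwise, let $m$ be the least index with $x\in Y_m$. If $S\in\Delta_x$, then $S\cup\{m\}\in\Delta_x$: the conditions in \eqref{nbc} with $j\geq m$ are unchanged, and those with $j<m$ hold because $x\notin Y_j$. So $\Delta_x$ is a cone, and its augmented cochain complex is exact.
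\end{proof}

Consequently $K=\D C$ represents $Rf_*\Q$. It is filtered by the subcomplexes $K_q=\D(C^0\to\cdots\to C^q)$.

Let $e_i\in H^0(X;R^1f_*\Q)$ be the section given locally by the class of $\frac{1}{2\pi\sqrt{-1}}\,dz_i/z_i$, where $z_i$ is a local equation for $Y_i$. Since a unit locally has a logarithm, $e_i$ is well defined and vanishes off $Y_i$. The product $e_S=\prod_{i\in S}e_i$, taken in increasing order, then vanishes off $Y_S$. So the map $\Q_X\to R^{|S|}f_*\Q$ sending $1$ to $e_S$ factors through $\Q_{Y_S}$, of which $\Q_{Z_S}$ is a direct summand.

\begin{lem}\label{decomposition}
The $r$-th page of the hypercohomology spectral sequence of the filtration $K_\bullet$ is the page $E_{r+1}(\cA)$ of the Leray spectral sequence. Moreover, the sections $e_S$ define an isomorphism
$$\bigoplus_{|S|=q}\Q_{Z_S}\longrightarrow R^qf_*\Q,\qquad\text{and hence}\qquad\bigoplus_{|S|=q}H^p(Z_S)\cong E_2^{p,q}(\cA).$$
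\end{lem}
\begin{proof}
By (D1), the only cohomology sheaf of $K_q/K_{q-1}=(\D C^q)[q]$ is $\bigoplus_{|S|=q}\Q_{Z_S}$, in degree $q$. So $K_q$ has cohomology only in degrees $\leq q$, and $K/K_q$ only in degrees $>q$. The inclusions
$$K_q\supseteq\tau_{\leq q}K_q\subseteq\tau_{\leq q}K$$
are therefore quasi-isomorphisms. The truncations $\tau_{\leq q}K$ give the Leray spectral sequence, with the stated shift of pages \cite[\S1.4]{hodge2}. This proves the first claim, and gives a decomposition $R^qf_*\Q\cong\bigoplus_{|S|=q}\Q_{Z_S}$.

It remains to see that, for $x\in Z_S$ and $|S|=q$, the germ of $e_S$ generates the summand of $(R^qf_*\Q)_x$ indexed by $S$. Let $f'$ and $C'$ be the inclusion and the complex attached to the subarrangement $\{Y_i\mid i\in S\}$. Near $x$, both $C$ and $C'$ have the summand $\Q_{Y_T}$ for each $T\subseteq S$, and projection onto these summands is a map of complexes $C\to C'$ extending $f_!\Q\subseteq f'_!\Q$. Applying $\D$, we see that the restriction $(R^qf'_*\Q)_x\to(R^qf_*\Q)_x$ is an isomorphism onto the summand indexed by $S$. Near $x$ the subarrangement consists of $q$ coordinate hyperplanes, so the source is $H^q((\C^\times)^q)$, which is spanned by $e_S$.
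\end{proof}

\begin{thm}\label{cohomologythm}
Let $\cA$ be an arrangement in a smooth projective variety $X$. Then $E_3(\cA)=E_\infty(\cA)$, and there is a canonical isomorphism of bi-graded algebras with components
$$H^{p,q}(E_2(\cA))\cong\gr^W_{p+2q}H^{p+q}(M).$$
Furthermore, $H^*(E_2(\cA))\cong H^*(M)$ as graded $\Q$-algebras.
\end{thm}
\begin{proof}
By Lemma \ref{resolution}, (W1) applies to $V_{q-1}=\coprod_{|S|=q}Z_S$ and gives a spectral sequence of mixed Hodge structures
\begin{equation}\label{MV}
{}'E_1^{q,s}=\bigoplus_{|S|=q}H^s(Z_S)\implies H_c^{q+s}(M).
\end{equation}
Its row $s$ is pure of weight $s$, so ${}'E_2^{q,s}={}'E_\infty^{q,s}=\gr^W_sH_c^{q+s}(M)$. By (D2), the exact couple of the $K_q$ is dual to that of the complexes $C^0\to\cdots\to C^q$, which gives \eqref{MV}. Hence Lemma \ref{decomposition} identifies $E_{r+1}^{p,q}(\cA)$ with the dual of ${}'E_r^{q,\,2n-p-2q}$, compatibly with differentials (up to sign) and abutments. Thus $E_3(\cA)=E_\infty(\cA)$, and by (W2) the Leray filtration is the weight filtration, with $E_\infty^{p,q}(\cA)=\gr^W_{p+2q}H^{p+q}(M)$. Products are respected because the Leray spectral sequence is multiplicative.

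It remains to show that $H^*(M)\cong\gr^WH^*(M)$ as graded algebras. This general fact is due to Deligne \cite{poids}; we include a proof, using a descent argument familiar from gradings of Lie algebras (cf.\ \cite{cornulier}). Consider degree-preserving linear endomorphisms $N$ of $H^*(M)$ such that
$$N(uv)=N(u)v+uN(v)\qquad\text{and}\qquad(N-w)W_w\subseteq W_{w-1}\ \text{ for all }w.$$
These conditions are inhomogeneous linear equations in $N$ with rational coefficients. By (W2) and (W3) they have a complex solution, namely multiplication by $w$ on the summand of weight $w$. So they have a rational solution. Its $w$-eigenspace is a complement to $W_{w-1}$ in $W_w$, and eigenvalues add under products. This gives the isomorphism.
\end{proof}

\begin{rmk}
For an abelian arrangement, degeneration needs no Hodge theory. Over $\R$, the spectral sequence \eqref{MV} comes from the double complex of smooth forms on the $Z_S$. The forms that are translation invariant on each component make up a double subcomplex with the same first page and with zero exterior derivative, so ${}'E_2={}'E_\infty$. This is an instance of a criterion in \cite{petersen}, and it applies equally in a non-algebraic compact complex torus.
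\end{rmk}

\section{Unimodular Abelian Arrangements}\label{unimodular}

Now let $\cA$ be a unimodular abelian arrangement. Each $Y_i$ is a fiber of a quotient map $\alpha_i:X\to X_i$ onto an elliptic curve. Following \cite{bibby}, let $B(\cA)$ be the graded-commutative algebra obtained from $H^*(X)$ by adjoining exterior generators $g_1,\dots,g_\ell$, with $H^p(X)$ in bidegree $(p,0)$ and $g_i$ in bidegree $(0,1)$. Write $g_S=\prod_{i\in S}g_i$, in increasing order. Let $\partial$ and $d$ be the odd derivations that vanish on $H^*(X)$ and satisfy $\partial g_i=1$ and $dg_i=[Y_i]\in H^2(X)$. Define $A(\cA)$ as the quotient of $B(\cA)$ by the ideal $I(\cA)$ generated by
\begin{enumerate}[(1)]
\item $g_S$, for $Y_S=\emptyset$;
\item $\partial g_S$, for $S$ dependent;
\item $\alpha_i^*(u)g_i$, for $1\leq i\leq\ell$ and $u\in H^1(X_i)$.
\end{enumerate}

\begin{thm}[Bibby]\label{DGA}
For a unimodular abelian arrangement $\cA$, the derivation $d$ descends to $A(\cA)$, and $g_i\mapsto e_i$ defines an isomorphism of differential bi-graded $H^*(X)$-algebras
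$$\phi:A(\cA)\to E_2(\cA).$$
Consequently $H^{p,q}(A(\cA))\cong\gr^W_{p+2q}H^{p+q}(M)$, canonically and compatibly with products, and $H^*(A(\cA))\cong H^*(M)$ as graded $\Q$-algebras.
\end{thm}

The shape of the proof can be seen in a small case.

\begin{ex}
In Example \ref{threecurves}, relation (2) reads $g_2g_3=g_1g_3-g_1g_2$, and it implies $g_1g_2g_3=0$. So $A(\cA)$ is generated over $H^*(X)$ by $1,g_1,g_2,g_3,g_1g_2,g_1g_3$. By (3), the coefficient of $g_S$ matters only through its restriction to $Y_S$. Lemma \ref{decomposition} says that $E_2(\cA)$ is the direct sum of these same six spaces $H^*(Y_S)$, which leaves no room for further relations.
\end{ex}

\begin{proof}[Proof of Theorem \ref{DGA}]
Let $\theta:B(\cA)\to E_2(\cA)$ be the algebra map that is the identity on $H^*(X)=E_2^{*,0}(\cA)$ and sends $g_i$ to $e_i$.

We first check that $\theta$ kills $I(\cA)$. Multiplication by $e_S$ factors through $\Q_{Y_S}$, so $\theta(ug_S)=0$ whenever $u\in H^*(X)$ restricts to zero on $Y_S$. This covers (1) and (3). For (2), note that $g_T=g_i\,\partial g_T$ for $i\in T$. By the Leibniz rule, $\partial g_S$ is then a multiple of $\partial g_T$ whenever $\emptyset\neq T\subseteq S$, so we may assume that $S$ is minimally dependent. For each $i\in S$, the connected manifold $Y_{S\setminus\{i\}}$ then has the same dimension as $Y_S$, and so equals $Y_S$. Hence the section $\theta(\partial g_S)$ vanishes off $Y_S$. In linear coordinates centered at a point of $Y_S$, the $Y_i$ with $i\in S$ are defined by linearly dependent linear forms $z_i$, so that $\bigwedge_{i\in S}dz_i/z_i=0$. Contracting with the Euler vector field, on which each $dz_i/z_i$ takes the value $1$, shows that $\theta(\partial g_S)$ vanishes at this point too. Thus $\theta$ induces $\phi$.

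Next, let $\cN=\{S\mid Z_S\neq\emptyset\}$. For $S\in\cN$, unimodularity gives $Z_S=Y_S$, and this is a translate of a subtorus whose Lie algebra $H_1(Y_S;\R)$ is the common kernel of the $\alpha_i$, $i\in S$, on $H_1(X;\R)$. The cohomology of a torus is the exterior algebra on $H^1$, so $H^*(Y_S)$ is the quotient of $H^*(X)$ by the ideal generated by the $\alpha_i^*H^1(X_i)$ with $i\in S$. By (3), there is a well-defined map
$$\psi:\bigoplus_{S\in\cN}H^*(Y_S)\to A(\cA),\qquad u|_{Y_S}\mapsto ug_S.$$
The composite $\phi\psi$ is the isomorphism of Lemma \ref{decomposition}. So $\phi$ is bijective as soon as $\psi$ is surjective.

The image of $\psi$ is an $H^*(X)$-submodule. We show that it contains every $g_S$ by induction on $\sum_{i\in S}i$; this is the usual rewriting of broken circuits (cf.\ \cite{orlikterao}). There is nothing to prove if $S\in\cN$ or $Y_S=\emptyset$. Otherwise, \eqref{nbc} and unimodularity give an index $j$ such that $Y_T\subseteq Y_j$ for $T=S_{>j}$. Then $\{j\}\cup T$ is dependent, and (2) gives $g_T=g_j\,\partial g_T$ in $A(\cA)$. Substituting this into $g_S$ expresses it through monomials in which one index has been replaced by the smaller index $j$. Each of these is zero or is covered by the induction hypothesis.

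Finally, $d_2$ is a derivation that vanishes on the bottom row. By naturality, $d_2e_i$ can be computed for the single divisor $Y_i$, where the Gysin sequence gives $d_2e_i=[Y_i]$. (With the opposite sign convention for $d_2$, replace every $e_i$ by $-e_i$.) Hence $\theta d=d_2\theta$. So $d$ preserves $\ker\theta=I(\cA)$, and $\phi$ commutes with the differentials. The remaining assertions follow from Theorem \ref{cohomologythm}.
\end{proof}

\begin{rmk}
The duality with \eqref{MV} gives the summand of $E_2^{p,q}(\cA)$ indexed by $S$ the Hodge structure $H^{2n-p-2q}(Y_S)^\vee(-n)=H^p(Y_S)(-q)$. Thus, when each $g_i$ is assigned type $(1,1)$, the cohomology of $A(\cA)$ yields all the mixed Hodge numbers of $M(\cA)$.
\end{rmk}

\end{document}
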